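\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}

\title[Generic local degrees and their growth]{Generic local degrees of endomorphisms of projective space and their growth}
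\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an endomorphism of complex projective $n$-space given by forms of degree $d$.
Briend and Duval asserted in 2001 that the local degree of $f$ at a general point of a subvariety of codimension $c$ is at most $d^c$, but their proof had a gap.
We show that this inequality is false for every $0<c<n$, both for $d=5$ and for every $d\ge 7$.
An endomorphism of the plane can ramify along a line to order about $3d/2$, and in higher dimensions the inequality can fail by a factor exponential in $c$.
We also prove that it becomes true once $d^c$ is multiplied by an explicit constant that does not depend on $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\PP^n\to\PP^n$ be an endomorphism of complex projective space, given by $n+1$ forms of degree $d\ge 2$ without common zeros, and let $W\subset\PP^n$ be an irreducible subvariety of codimension $c$.
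Denote by $\deg_x(f)$ the local degree of $f$ at a point $x$, that is, the number of preimages near $x$ of a general point near $f(x)$.
The \emph{generic local degree} of $f$ along $W$ is
$$
e_f(W)\;:=\;\min_{x\in W}\,\deg_x(f).
$$
For a hypersurface $W$ this is the ramification index, and for a point it is at most $d^n$.
The power map $(x_0^d:\cdots:x_n^d)$ has $e_f(W)=d^c$ along every coordinate subspace.

\smallskip

In their work on the equilibrium measure, Briend and Duval \cite{BD} asserted that the power map is extremal, namely that
\begin{equation}\label{eq_BD}\tag{BD}
e_f(W)\;\le\; d^c
\end{equation}
for all $f$ and $W$.
They used this inequality to analyze the exceptional set of $f$, and it also entered the approach of Briend, Cantat and Shishikura \cite{BCS} to the linearity of totally invariant subvarieties.
Its derivation from B\'ezout's theorem turned out to be faulty (see the erratum \cite{BD_erratum}).
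What B\'ezout's theorem gives is $e_f(W)\deg(W)\le d^c\deg(f(W))$, and $\deg(f(W))$ can be as large as $d^{n-c}\deg(W)$.
The exceptional set was treated in a different way by Dinh and Sibony \cite{DS}; for recent work on totally invariant subvarieties, see \cite{LM,MY}.
To our knowledge, the inequality \eqref{eq_BD} itself has been neither proved nor refuted, even for curves in $\PP^2$.
Our first theorem shows that it fails in every nontrivial codimension.

\begin{headthm}[Theorem~\ref{thm_counter}]\label{thmA}
Let $0<c<n$ and put $r=\min\{c,\lfloor (n+1-c)/2\rfloor\}\ge1$.
Let $d$ and $m$ be coprime integers with $2\le m<d/2$.
Then there are an endomorphism $f$ of $\PP^n$ given by forms of degree $d$ and a linear subspace $W\subset\PP^n$ of codimension $c$ such that
$$
e_f(W)\;=\;(d+m-1)^r\,d^{\,c-r}\;>\;d^c .
$$
If $d=5$ or $d\ge7$, then such an $m$ exists, and it can be chosen with $d+m-1\ge \frac32 d-3$.
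\end{headthm}

The smallest case can be checked by hand.
The quintic map
\begin{equation}\label{eq_quintic}
f\;=\;\Big(x^5+10x^3z^2+30xz^4\;:\;y^5+5y^2z^3\;:\;(x^2+4z^2)(y^3+3z^3)\Big)
\end{equation}
is an endomorphism of $\PP^2$ with ramification index $6$ along the line $z=0$ (see Example~\ref{ex_quintic}).

The proof of Theorem~\ref{thmA} starts from pairs of polynomials in one variable whose powers are as close as possible.
These pairs were studied by Davenport \cite{Dav}, Stothers \cite{Sto} and Zannier \cite{Zan}.
One pair gives a highly ramified map by two binary forms of unequal degrees, which is not an endomorphism of a projective space.
The new step is to take two pairs that share one variable and to multiply their members of lower degree.
This equalizes the degrees, creates no base point, and keeps the ramification (see Proposition~\ref{prop_gluing}).
As a by-product, the critical curve of an endomorphism of $\PP^2$ can be unstable in the sense of geometric invariant theory (see Example~\ref{ex_unstable}).

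\smallskip

Theorem~\ref{thmA} raises the question of whether $d^c$ is at least the right order of magnitude.
Our second theorem shows that it is.

\begin{headthm}[Theorem~\ref{thm_upper}]\label{thmB}
Let $f$ be an endomorphism of $\PP^n$ given by forms of degree $d\ge2$, and let $W\subset\PP^n$ be an irreducible subvariety of codimension $c\ge1$.
Then
$$
e_f(W)\;\le\;(1+n)(1+2n)(1+4n)\cdots(1+2^{c-1}n)\;d^c .
$$
\end{headthm}

For $c=1$ this is known: the degree of the Jacobian gives $e_f(W)\le (n+1)(d-1)+1$, which is the bound used by Amerik and Campana \cite{AC}.
For $1<c<n$ we know of no earlier bound of order $d^c$.
Our proof takes Jacobian determinants repeatedly and lowers the dimension by one at each step.
This scheme comes from Khovanskii's theory of fewnomials \cite{Kho} and from Gabrielov's version of it for complex multiplicities \cite{Gab}.
The idea of bounding a multiplicity function by the multiplicities of algebraic cycles of all codimensions appears in the work of Binyamini \cite{Bin} on trajectories of vector fields.
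Here each step rests on a Riemann--Hurwitz inequality for limits of smooth varieties (see Proposition~\ref{prop_RH}).

The two theorems show that the supremum of $e_f(W)/d^c$ is finite for all $n$ and $c$, and that it equals $1$ only for $c=0$ and $c=n$ (see Corollary~\ref{cor_kappa}).
We do not determine its exact value; for curves in the plane it lies between $3/2$ and $3$.
We also do not decide whether \eqref{eq_BD} holds in the degrees $d=2,3,4,6$.

\medskip

\noindent
\textbf{Outline.}
Section~\ref{sect_prelim} collects standard facts on local degrees and cycles.
Theorem~\ref{thmA} is proved in Section~\ref{sect_Davenport}.
Section~\ref{sect_RH} contains the Riemann--Hurwitz inequality, from which Theorem~\ref{thmB} is deduced in Section~\ref{sect_growth}.
Explicit examples are worked out in Section~\ref{sect_examples}.

\section{Preliminaries}\label{sect_prelim}

Here we fix notation and state the standard results that we need.
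All varieties are defined over $\CC$.

\begin{chunk}[Local degrees]\label{chunk_local}
Let $g:X\to Y$ be a finite morphism of smooth irreducible varieties of the same dimension.
Then $\deg_x(g)=\dim_\CC \OO_{X,x}/\mathfrak{m}_{g(x)}\OO_{X,x}$.
This function is upper semicontinuous in the Zariski topology.
Hence its minimum $e_g(W)$ on an irreducible subvariety $W\subset X$ is its value at a general point of $W$.
\begin{enumerate}
\item[(a)] If $W$ is a hypersurface, then the Jacobian of $g$ vanishes along $W$ to order exactly $e_g(W)-1$.
\item[(b)] For a product of two morphisms, $\deg_{(x,x')}(g\times g')=\deg_x(g)\deg_{x'}(g')$.
\item[(c)] Let $F:\CC^{n+1}\to\CC^{n+1}$ be given by forms of degree $d$ with $F^{-1}(0)=\{0\}$, and let $f$ be the induced endomorphism of $\PP^n$.
Then $F$ is finite, and $\deg_x(F)=\deg_{[x]}(f)$ for $x\neq0$.
Indeed, in local trivializations of $\CC^{n+1}\setminus\{0\}\to\PP^n$, the map $F$ has the form $(\xi,\tau)\mapsto(f(\xi),h(\xi)\tau^d)$, where $h$ is a unit and $\tau\ne0$.
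\end{enumerate}
\end{chunk}

\begin{chunk}[Cycles]\label{chunk_cycles}
By an \emph{$s$-cycle} in $\CC^N$ we mean a finite sum $Z=\sum a_i[Z_i]$, possibly empty, of irreducible closed algebraic subsets of dimension $s$ with positive integer coefficients.
Its support is denoted by $|Z|$.
The degree $\deg(Z)$ and the multiplicity $\mult_x(Z)$ are defined by linearity, and $\mult_x(Z)\le\deg(Z)$.

Let $p:\CC^N\to\CC^s$ be a polynomial map, and let $x$ be an isolated point of a fibre of $p$ on $|Z|$.
The local degree $\deg_x(p|Z)$ is the number of points of $Z$ near $x$, counted with the coefficients $a_i$, over a general point near $p(x)$.
We put $\deg_x(p|Z)=0$ for $x\notin|Z|$.
If $U\subset\CC^N$ is a bounded open set and $b\notin p(|Z|\cap\partial U)$, then $|Z|\cap U\cap p^{-1}(b)$ is a compact analytic set, hence finite.
In this case we put
$$
\#(Z,U,p,b)\;:=\sum_{x\in U\cap p^{-1}(b)}\deg_x(p|Z).
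$$
This number is locally constant as a function of $b\in\CC^s\setminus p(|Z|\cap\partial U)$.
\end{chunk}

\begin{chunk}[{Limits of cycles; see \cite[\S\S 12, 15, 16]{Chi}}]\label{chunk_limits}
We write $Z_\nu\to Z$ for weak convergence of the currents of integration.
\begin{enumerate}
\item[(a)] For each $M$, the $s$-cycles in $\CC^N$ of degree at most $M$ form a compact metrizable space.
\item[(b)] If $Z_\nu\to Z$, then every point of $|Z|$ is a limit of points of the sets $|Z_\nu|$, and every compact set disjoint from $|Z|$ is disjoint from $|Z_\nu|$ for $\nu\gg0$.
\item[(c)] If $Z_\nu\to Z$ and $b\notin p(|Z|\cap\partial U)$, then $\#(Z_\nu,U,p,b)=\#(Z,U,p,b)$ for $\nu\gg0$.
\item[(d)] Let $G:\CC^N\to\CC^j$ be a polynomial map whose components have degrees at most $g_1,\ldots,g_j\ge1$.
Call $\varepsilon\in\CC^j$ \emph{admissible} if $G^{-1}(\varepsilon)$ is empty or has pure codimension $j$.
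The cycle $[G^{-1}(\varepsilon)]$ of the scheme-theoretic fibre depends continuously on the admissible value $\varepsilon$, and it has degree at most $g_1\cdots g_j$.
\end{enumerate}
Part (a) comes from the compactness of the Chow varieties of $\PP^N$.
Parts (c) and (d) are the continuity of proper intersections, applied to the graphs of $p$ and $G$, together with B\'ezout's inequality.
\end{chunk}

\section{Davenport pairs and endomorphisms built from them}\label{sect_Davenport}

This section constructs the counterexamples to \eqref{eq_BD}.
They are assembled from the following objects.

\begin{definition}
A \emph{Davenport pair} of type $(d,m)$ is a pair $(P,u)$ of monic polynomials in $\CC[t]$, of degrees $d$ and $m$, such that
$$
m\,P'u-d\,Pu'\;=\;\gamma
$$
for a nonzero constant $\gamma$.
\end{definition}

For such a pair, the logarithmic derivative of $P^m/u^d$ is $\gamma/(Pu)$, so $P^m/u^d-1$ vanishes to order $d+m-1$ at infinity.
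The next lemma is a special case of results obtained from Riemann's existence theorem in \cite{Zan} (see also \cite{Sto}).
We include a direct proof.

\begin{lemma}[Existence of Davenport pairs]\label{lem_existence}
If $2\le m<d$ are coprime, then there is a Davenport pair of type $(d,m)$.
\end{lemma}
\begin{proof}
For $a=(a_2,\ldots,a_m)\in\CC^{m-1}$, let $u=t^m+a_2t^{m-2}+\cdots+a_m$.
The binomial series gives an expansion
$$
u^{d/m}\;=\;t^d\big(1+a_2t^{-2}+\cdots+a_mt^{-m}\big)^{d/m}\;=\;\sum_{i\ge0}b_i(a)\,t^{d-i}\;\in\;\CC(\!(t^{-1})\!),
$$
where the $b_i$ are polynomials, $b_0=1$, and $b_i(0)=0$ for $i\ge1$.
The $m-2$ equations
$$
b_{d+1}(a)\;=\;\cdots\;=\;b_{d+m-2}(a)\;=\;0
$$
in $m-1$ unknowns have the solution $a=0$.
By Krull's height theorem they also have a solution $a\ne0$, which we fix.

Let $P=\sum_{i=0}^d b_i(a)t^{d-i}$.
Then the series $E=u^{d/m}-P$ has degree at most $-(m-1)$ in $t$.
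The operator $h\mapsto m\,h'u-d\,hu'$ annihilates $u^{d/m}$, and so
$$
m\,P'u-d\,Pu'\;=\;-m\,E'u+d\,Eu'.
$$
The left side is a polynomial and the right side has degree at most $0$.
Thus both equal a constant $\gamma$.

Suppose that $\gamma=0$.
Then $P^m=u^d$.
Since $m$ and $d$ are coprime, every root of $u$ has multiplicity divisible by $m$, so $u=(t-\alpha)^m$.
The coefficient of $t^{m-1}$ in $u$ is zero, which forces $\alpha=0$ and $a=0$.
This contradicts the choice of $a$.
\end{proof}

\begin{remark}\label{rem_homog}
Given a Davenport pair of type $(d,m)$, we use the same letters for the binary forms $P(x,z)=z^dP(x/z)$ and $u(x,z)=z^mu(x/z)$.
They satisfy
$$
P(x,0)=x^d,\qquad u(x,0)=x^m\qquad\text{and}\qquad m\,P_xu-d\,Pu_x=\gamma\, z^{d+m-1}.
$$
In particular, their only common zero is $x=z=0$.
Euler's relations $zP_z=dP-xP_x$ and $zu_z=mu-xu_x$ turn the last identity into
\begin{equation}\label{eq_bracket}
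P_xu_z-P_zu_x\;=\;\gamma\,z^{d+m-2}.
\end{equation}
\end{remark}

We now join two pairs of binary forms along the variable $z$.

\begin{proposition}[Gluing]\label{prop_gluing}
Let $0<m<d$.
Let $P,u\in\CC[x,z]$ be forms of degrees $d$ and $m$ without a common factor, and let $Q,v\in\CC[y,z]$ be forms of degrees $d$ and $d-m$ without a common factor.
Assume that $P(x,0)=x^d$ and $Q(y,0)=y^d$.
Then the three forms of degree $d$
$$
\Phi\;=\;\big(P(x,z),\;Q(y,z),\;u(x,z)\,v(y,z)\big)
$$
have no common zero other than the origin, and their Jacobian determinant is
\begin{equation}\label{eq_jac}
\Jac(\Phi)\;=\;Q_y\,v\,\big(P_xu_z-P_zu_x\big)\;+\;P_x\,u\,\big(Q_yv_z-Q_zv_y\big).
\end{equation}
\end{proposition}
\begin{proof}
At a common zero we have $u=0$ or $v=0$.
In the first case, $P=u=0$ gives $x=z=0$, and then $Q=y^d$ gives $y=0$.
The second case is symmetric.
Formula \eqref{eq_jac} is the expansion of
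$$
\det\begin{pmatrix}
P_x&0&P_z\\
0&Q_y&Q_z\\
u_xv&uv_y&u_zv+uv_z
\end{pmatrix}
$$
along the first row.
\end{proof}

Applying this proposition to two Davenport pairs, and then taking products, gives Theorem~\ref{thmA}.

\begin{theorem}[Failure of the Briend--Duval inequality]\label{thm_counter}
Let $0<c<n$ and $r=\min\{c,\lfloor (n+1-c)/2\rfloor\}$.
\begin{enumerate}
\item[(i)] Let $d$ and $m$ be coprime with $2\le m<d/2$.
Then there are an endomorphism $f$ of $\PP^n$ given by forms of degree $d$ and a linear subspace $W$ of codimension $c$ with
$$
e_f(W)\;=\;(d+m-1)^r\,d^{\,c-r}\;>\;d^c.
$$
\item[(ii)] If $d=5$ or $d\ge7$, then there is an integer $m$ coprime to $d$ with $\max\{2,\,d/2-2\}\le m<d/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The integer $d-m$ is coprime to $d$, and $2\le d-m<d$.
By Lemma~\ref{lem_existence}, there are Davenport pairs $(P,u)$ and $(Q,v)$ of types $(d,m)$ and $(d,d-m)$, with constants $\gamma$ and $\gamma'$.
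We homogenize them in the variables $(x,z)$ and $(y,z)$, respectively.
By Remark~\ref{rem_homog}, they satisfy the hypotheses of Proposition~\ref{prop_gluing}.
Let $\Phi:\CC^3\to\CC^3$ be the resulting finite map.
Substituting \eqref{eq_bracket} into \eqref{eq_jac}, we get
$$
\Jac(\Phi)\;=\;z^{d+m-2}\,\Big(\gamma\,Q_y\,v\;+\;\gamma'\,z^{d-2m}\,P_x\,u\Big).
$$
Since $d-2m>0$, the second factor restricts to $\gamma\, d\,y^{2d-m-1}\neq0$ on the plane $z=0$.
So $\Jac(\Phi)$ vanishes to order exactly $d+m-2$ along this plane, and \S\ref{chunk_local}(a) gives
$$
e_\Phi\big(\{z=0\}\big)\;=\;d+m-1.
$$

The definition of $r$ ensures that $r\ge1$, $c-r\ge0$ and $k:=n+1-c-2r\ge0$.
Write
$$
\CC^{n+1}\;=\;(\CC^3)^r\times\CC^{c-r}\times\CC^k .
$$
Let $F$ be the map that acts as $\Phi$ on each copy of $\CC^3$ and raises each remaining coordinate to the power $d$.
Its components are forms of degree $d$, and $F^{-1}(0)=\{0\}$.
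Thus $F$ induces an endomorphism $f$ of $\PP^n$.
The subspace
$$
\widehat W\;=\;\{z=0\}^r\times\{0\}\times\CC^k
$$
has codimension $c$, and $e_F(\widehat W)=(d+m-1)^r\,d^{\,c-r}$ by \S\ref{chunk_local}(b).
By \S\ref{chunk_local}(c), this number equals $e_f(W)$ for $W=\PP(\widehat W)$.
It exceeds $d^c$ because $m\ge2$ and $r\ge1$.

\smallskip

(ii) If $d$ is odd, take $m=(d-1)/2$.
If $d\equiv0\pmod 4$, take $m=d/2-1$.
If $d\equiv2\pmod4$, take $m=d/2-2$.
In the first case $d-2m=1$, and in the other two $m$ is odd and $d-2m$ divides $4$.
Hence $m$ is coprime to $d$.
We have $m\ge2$ for $d\ge5$, $d\ge8$ and $d\ge10$, respectively.
\end{proof}

\section{Ramification of limits of smooth varieties}\label{sect_RH}

The goal of this section is to bound the local degree of a map on a cycle by a local degree on a cycle of one dimension less.
This is the inductive step in Section~\ref{sect_growth}.
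The cycles that occur there may be singular and have multiple components, so we measure their ramification on smooth varieties that approximate them.

\begin{setup}\label{setup_RH}
Let $2\le s\le N$, and let $p=(q,t):\CC^N\to\CC^{s-1}\times\CC$ be a polynomial map.
Let $T_1,T_2,\ldots$ be smooth closed algebraic subsets of $\CC^N$ of pure dimension $s$.
We assume the following conditions.
\begin{enumerate}
\item[(a)] The cycles $[T_\nu]$ converge to an $s$-cycle $Z$, and $p$ is finite on $|Z|$.
\item[(b)] The form $dq_1\wedge\cdots\wedge dq_{s-1}\wedge dt$ does not vanish identically on any component of any $T_\nu$, and its divisors of zeros $R_\nu$ on $T_\nu$ converge to an $(s-1)$-cycle $R$.
\item[(c)] There is an algebraic hypersurface $\Delta\subset\CC^s$ containing $p(|R|)$ such that $p:|Z|\to\CC^s$ is \'etale over $\CC^s\setminus\Delta$ and the projection $\Delta\to\CC^{s-1}$ is finite.
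\end{enumerate}
\end{setup}

\begin{remark}\label{rem_setup}
Assume only (a) and (b).
By \S\ref{chunk_limits}(b) we have $|R|\subset|Z|$, so $p$ is finite on $|R|$.
By generic smoothness, some hypersurface $\Delta$ has the first two properties in (c).
By Noether normalization, the third property holds after a linear change of coordinates on $\CC^s$.
Such a change does not affect the divisors $R_\nu$ or the local degrees of $p$.
Once (c) holds, the map $q:|R|\to\Delta\to\CC^{s-1}$ is finite.
\end{remark}

We need the following local form of a classical theorem of Zariski and van Kampen.

\begin{lemma}\label{lem_Zariski}
Let $B'\subset\CC^{s-1}$ be a polydisc, $D\subset\CC$ be a disc, and $B=B'\times D$.
Let $\Delta\subset\CC^s$ be a hypersurface disjoint from $\overline{B'}\times\partial D$.
Then, for all $b\in B'$ outside a proper analytic subset, the map
$$
\pi_1\big((\{b\}\times D)\setminus\Delta\big)\;\longrightarrow\;\pi_1(B\setminus\Delta)
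$$
is surjective.
\end{lemma}
\begin{proof}
The projection $\Delta\cap B\to B'$ is proper, so it is an unramified covering over the complement $B'_0$ of a proper analytic subset.
Hence $M=(B_0'\times D)\setminus\Delta$ is a fibre bundle over $B_0'$.
For $t_0\in D$ close to $\partial D$, the set $B'\times\{t_0\}$ misses $\Delta$, and it restricts to a section of this bundle.
Therefore $\pi_1(M)$ is generated by loops in the fibre over a given $b\in B_0'$ and loops in the section.
The map $\pi_1(M)\to\pi_1(B\setminus\Delta)$ is surjective, because $M$ is the complement of a proper analytic subset of $B\setminus\Delta$.
It kills the loops in the section, because $B'\times\{t_0\}$ is contractible.
\end{proof}

\begin{proposition}[Riemann--Hurwitz inequality]\label{prop_RH}
Assume Setup~\ref{setup_RH}.
Then every $x\in\CC^N$ satisfies
$$
\deg_x(p|Z)\;\le\;\mult_x(Z)\;+\;\deg_x(q|R).
$$
\end{proposition}
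\begin{proof}
We may assume that $x\in|Z|$ and $p(x)=0$.
Choose an open ball $U$ centered at $x$ with $\overline U\cap|Z|\cap p^{-1}(0)=\{x\}$.
Next choose a small disc $D\subset\CC$, and then a small polydisc $B'\subset\CC^{s-1}$, both centered at the origin, such that $B=B'\times D$ satisfies
\begin{equation}\label{eq_box}
p(|Z|\cap\partial U)\cap\overline B=\emptyset,\qquad
\Delta\cap(\{0\}\times\overline D)\subset\{0\},\qquad
\Delta\cap(\overline{B'}\times\partial D)=\emptyset .
\end{equation}
Put $\Omega=U\cap p^{-1}(B)$.
The map $p:|Z|\cap\Omega\to B$ is proper with finite fibres, and its fibre over $0$ is $\{x\}$.
Write the restriction of $Z$ to $\Omega$ as $\sum_{i=1}^{\ell} a_i[Y_i]$, where the $Y_i$ are the irreducible analytic components of $|Z|\cap\Omega$.
Each $Y_i$ maps onto $B$ and so contains $x$.
Consequently,
\begin{equation}\label{eq_branches}
a_1+\cdots+a_\ell\;\le\;\mult_x(Z).
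\end{equation}

By Sard's theorem, we can fix a point $b\in B'$ that satisfies the conclusion of Lemma~\ref{lem_Zariski} and is a regular value of $q|_{T_\nu}$ for every $\nu$.
Then
$$
C_\nu\;:=\;T_\nu\cap\Omega\cap q^{-1}(b)
$$
is a smooth curve.
We compute its Euler characteristic for $\nu\gg0$ and then bound its number of connected components.

\smallskip

\emph{Step 1: the Euler characteristic.}
By \eqref{eq_box} and \S\ref{chunk_limits}(b), the set $T_\nu$ misses $\partial U\cap p^{-1}(\overline B)$ for $\nu\gg0$.
Thus $t:C_\nu\to D$ is proper, and its fibres are finite because they are compact analytic subsets of $\CC^N$.
By \S\ref{chunk_limits}(c), its degree is
$$
\#\big([T_\nu],U,p,(b,0)\big)\;=\;\#\big(Z,U,p,(b,0)\big)\;=\;\#(Z,U,p,0)\;=\;\deg_x(p|Z).
$$
At each point of $C_\nu$, the functions $q_1,\ldots,q_{s-1}$ are part of a system of local coordinates on $T_\nu$.
Hence a local equation of $R_\nu$ vanishes on $C_\nu$ to the same order as $dt$.
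So the total ramification of $t:C_\nu\to D$ is $\#(R_\nu,\Omega,q,b)$.

A point of $\partial\Omega\cap q^{-1}(B')$ lies either in $\partial U\cap p^{-1}(\overline B)$ or in $p^{-1}(B'\times\partial D)$.
Since $|R|\subset|Z|$ and $p(|R|)\subset\Delta$, conditions \eqref{eq_box} show that $|R|$ misses both sets.
They also show that $|R|\cap\Omega\cap q^{-1}(0)\subset\{x\}$.
Therefore, for $\nu\gg0$,
$$
\#(R_\nu,\Omega,q,b)\;=\;\#(R,\Omega,q,b)\;=\;\#(R,\Omega,q,0)\;=\;\deg_x(q|R).
$$
The Riemann--Hurwitz formula now gives
\begin{equation}\label{eq_chi}
\chi(C_\nu)\;=\;\deg_x(p|Z)-\deg_x(q|R).
\end{equation}

\smallskip

\emph{Step 2: the number of components.}
Let $K$ be a finite wedge of circles, or a point, that is a deformation retract of the punctured disc $(\{b\}\times D)\setminus\Delta$.
Put
$$
Y^K=|Z|\cap\Omega\cap p^{-1}(K)\qquad\text{and}\qquad C_\nu^K=C_\nu\cap p^{-1}(K).
$$
The sets $Y_i\setminus p^{-1}(\Delta)$ are pairwise disjoint connected coverings of $B\setminus\Delta$.
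By the choice of $b$, they remain connected over $K$.
Thus $Y^K$ is a finite covering of $K$ whose connected components are the sets $Y_i\cap p^{-1}(K)$.
The compact set $\overline U\cap p^{-1}(K)$ misses $|R|$, so it misses $|R_\nu|$ for $\nu\gg0$.
Hence $C_\nu^K$ is a finite covering of $K$ as well.

Choose $\eta>0$ such that the points of $Y^K$ are at distance greater than $2\eta$ from $\partial U$ and from the other points of their fibre over $K$.
We claim that, for $\nu\gg0$, each point $w\in C_\nu^K$ is at distance less than $\eta$ from a point $\rho_\nu(w)\in Y^K$ with the same image in $K$.
Otherwise, there are points $w_\nu\in C_\nu^K$ that fail this condition for infinitely many $\nu$.
By \S\ref{chunk_limits}(b), a subsequence converges to a point $w$ of $|Z|\cap\overline U\cap p^{-1}(K)=Y^K$.
Let $\sigma$ be the local section of $Y^K\to K$ through $w$.
Then $\sigma(p(w_\nu))$ also converges to $w$, a contradiction.

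The point $\rho_\nu(w)$ is unique and depends continuously on $w$.
So $\rho_\nu:C_\nu^K\to Y^K$ is a morphism of coverings of $K$, and it maps each component of $C_\nu^K$ onto a component of $Y^K$.
Fix points $y_i\in Y_i\cap p^{-1}(K)$.
We have $\deg_{y_i}(p|Z)=a_i$.
By \S\ref{chunk_limits}(c), applied to the ball of radius $\eta$ about $y_i$, the set $\rho_\nu^{-1}(y_i)$ has at most $a_i$ elements for $\nu\gg0$.
It follows that $C_\nu^K$ has at most $a_1+\cdots+a_\ell$ components.
Every component of $C_\nu$ maps onto $D$ and therefore meets $C_\nu^K$.
So $C_\nu$ has at most $a_1+\cdots+a_\ell$ components too.

\smallskip

Each component of $C_\nu$ is a noncompact surface and has Euler characteristic at most $1$.
Thus $\chi(C_\nu)\le a_1+\cdots+a_\ell$, and the proposition follows from \eqref{eq_branches} and \eqref{eq_chi}.
\end{proof}

\section{Growth of generic local degrees}\label{sect_growth}

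We now prove Theorem~\ref{thmB} by applying Proposition~\ref{prop_RH} repeatedly on the affine cone over $\PP^n$.

\begin{setup}\label{setup_growth}
Let $N=n+1\ge 2$.
Let $F:\CC^N\to\CC^N$ be given by forms of degree $d\ge2$ with $F^{-1}(0)=\{0\}$, and let $f$ be the induced endomorphism of $\PP^n$.
For $j\ge1$, put
$$
g_j\;:=\;d+2^{j-1}\big(n(d-1)-1\big).
$$
Then $g_1=N(d-1)$ and $g_{j+1}=2g_j-d$.
By induction, we have
\begin{equation}\label{eq_g}
g_{j+1}\;=\;\sum_{i=1}^j(g_i-1)\;+\;(N-j)(d-1)\qquad\text{for all } j\ge0.
\end{equation}
\end{setup}

The precise form of our bound is as follows.

\begin{theorem}[Upper bound]\label{thm_upper}
Assume Setup~\ref{setup_growth}.
For every irreducible subvariety $W\subset\PP^n$ of codimension $c\ge1$, we have
$$
e_f(W)\;\le\;\sum_{j=0}^{c-1}g_1\cdots g_j\;+\;\frac{g_1\cdots g_c}{\deg(W)}\;\le\;d^c\,\prod_{j=0}^{c-1}\big(1+2^jn\big).
$$
\end{theorem}

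The proof uses cycles that are limits of fibres of polynomial maps.

\begin{notation}\label{nota_Z}
For a polynomial map $G=(G_1,\ldots,G_j):\CC^N\to\CC^j$, let $\cZ(G_1,\ldots,G_j)$ be the closure of the set of cycles $[G^{-1}(\varepsilon)]$ with $\varepsilon$ admissible.
For $j=0$, this set consists of the single cycle $[\CC^N]$.
Two properties follow from \S\ref{chunk_limits}(a) and (d).
First, if $\deg(G_i)\le g_i$ for all $i$, then this set is compact and its members have degree at most $g_1\cdots g_j$.
Second, if $\mathcal U\subset\CC^j$ is a dense Zariski open set of admissible values, then each member is a limit of cycles $[G^{-1}(\varepsilon_\nu)]$ with $\varepsilon_\nu\in\mathcal U$.
\end{notation}

\begin{proposition}\label{prop_chain}
Assume Setup~\ref{setup_growth}, and put $Z_0=[\CC^N]$ and $p_0=F$.
For $1\le j\le n$, there are a polynomial $G_j$ of degree at most $g_j$, a cycle $Z_j\in\cZ(G_1,\ldots,G_j)$, and a polynomial map $p_j:\CC^N\to\CC^{N-j}$ with the following properties.
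\begin{enumerate}
\item[(i)] The components of $p_j$ are linear combinations of those of $F$, and $p_j$ is finite on $|Z_j|$.
\item[(ii)] For every $x\in\CC^N$, we have
$$
\deg_x(p_{j-1}|Z_{j-1})\;\le\;\mult_x(Z_{j-1})+\deg_x(p_j|Z_j).
$$
\end{enumerate}
\end{proposition}
\begin{proof}
Condition (i) also holds for $j=0$.
Let $0\le j<n$, and suppose that the data have been constructed up to the index $j$.
Put $s=N-j\ge2$ and $G=(G_1,\ldots,G_j)$.
If $Z_j=0$, we take $G_{j+1}=0$, $Z_{j+1}=0$ and $p_{j+1}=0$.
So assume that $Z_j\ne0$.

Let $G_{j+1}$ be the Jacobian determinant of $(G,p_j):\CC^N\to\CC^N$.
It has degree at most $g_{j+1}$ by \eqref{eq_g}.
If $\varepsilon$ is a regular value of $G$, then $G_{j+1}$ restricts on the smooth fibre $T=G^{-1}(\varepsilon)$ to the Jacobian of $p_j|_T$, up to a local unit.

We first check that $G_{j+1}\neq0$.
By Notation~\ref{nota_Z}, the cycle $Z_j$ is a limit of fibres $T$ over regular values of $G$.
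Fix $x\in|Z_j|$ and a small ball $U$ about $x$.
Since $p_j$ is finite on $|Z_j|$, parts (b) and (c) of \S\ref{chunk_limits} show that $T\cap U\cap p_j^{-1}(p_j(x))$ is finite and nonempty for one of these fibres $T$.
So $p_j$ is generically finite on some component of $T$, and its Jacobian does not vanish identically there.
Hence $G_{j+1}\ne0$.

The zero set of $G_{j+1}$ therefore has dimension at most $N-1$.
It follows that there is a dense Zariski open set $\mathcal U\subset\CC^j$ of regular values $\varepsilon$ of $G$ for which $G_{j+1}$ vanishes on no component of $G^{-1}(\varepsilon)$.
Choose $\varepsilon_\nu\in\mathcal U$ such that the cycles of $T_\nu=G^{-1}(\varepsilon_\nu)$ converge to $Z_j$.
The ramification divisor $R_\nu$ of $p_j|_{T_\nu}$ is the cycle of the fibre of $(G,G_{j+1})$ over the admissible value $(\varepsilon_\nu,0)$.
After passing to a subsequence, the $R_\nu$ converge to a cycle $Z_{j+1}\in\cZ(G_1,\ldots,G_{j+1})$.

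Conditions (a) and (b) of Setup~\ref{setup_RH} now hold with $p=p_j$, $Z=Z_j$ and $R=Z_{j+1}$.
By Remark~\ref{rem_setup}, there is a linear automorphism $L$ of $\CC^s$ such that $L\circ p_j=(q,t)$ also satisfies (c), and then $q$ is finite on $|Z_{j+1}|$.
We put $p_{j+1}=q$.
This gives (i), and (ii) is Proposition~\ref{prop_RH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_upper}]
Let $\widehat W\subset\CC^N$ be the cone over $W$, and take the data of Proposition~\ref{prop_chain}.
Adding the inequalities (ii) for $1\le j\le c$, we obtain
$$
\deg_x(F)\;\le\;\sum_{j=0}^{c-1}\mult_x(Z_j)\;+\;\deg_x(p_c|Z_c)
$$
for every $x\in\CC^N$.
Here $\mult_x(Z_j)\le\deg(Z_j)\le g_1\cdots g_j$.

Now let $x$ be a general point of $\widehat W$, so that $\deg_x(F)=e_f(W)$.
Both $Z_c$ and $\widehat W$ have dimension $N-c$, and $Z_c$ was chosen independently of $x$.
Hence $x$ lies on no component of $Z_c$ other than $\widehat W$.
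If $\widehat W$ is not a component of $Z_c$, then $\deg_x(p_c|Z_c)=0$.
If it is a component, with coefficient $a$, then $p_c:\widehat W\to\CC^{N-c}$ is finite and hence \'etale at $x$.
In this case
$$
\deg_x(p_c|Z_c)\;=\;a\;\le\;\frac{\deg(Z_c)}{\deg(W)}\;\le\;\frac{g_1\cdots g_c}{\deg(W)}.
$$
This proves the first inequality.
The second follows from $\sum_{j=0}^c g_1\cdots g_j\le\prod_{j=1}^c(1+g_j)$ and $1+g_j\le(1+2^{j-1}n)\,d$.
\end{proof}

Together, the two theorems describe the best constant that can be inserted into \eqref{eq_BD}.

\begin{corollary}\label{cor_kappa}
For $0\le c\le n$, let $\kappa(n,c)$ be the supremum of $e_f(W)/d^c$ over all $d\ge2$, all endomorphisms $f$ of $\PP^n$ given by forms of degree $d$, and all irreducible subvarieties $W$ of codimension $c$.
Then
$$
\Big(\frac32\Big)^{\min\{c,\,\lfloor (n+1-c)/2\rfloor\}}\;\le\;\kappa(n,c)\;\le\;\prod_{j=0}^{c-1}\big(1+2^jn\big).
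$$
Moreover, $\kappa(n,c)=1$ if and only if $c=0$ or $c=n$.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm_upper}.
For $0<c<n$, the lower bound follows from Theorem~\ref{thm_counter} by taking $m=(d-1)/2$ and letting $d$ tend to infinity through odd values.
We have $\kappa(n,0)=1$ because $f$ is generically \'etale.
We have $\kappa(n,n)=1$ because $f$ has topological degree $d^n$ and the power map attains this value at a point.
\end{proof}

\section{Examples and computations}\label{sect_examples}

We close with some explicit cases, starting with the map from the introduction.

\begin{example}\label{ex_quintic}
The map \eqref{eq_quintic} is obtained from Proposition~\ref{prop_gluing} with
$$
u=x^2+4z^2,\qquad P=x^5+10x^3z^2+30xz^4,\qquad v=y^3+3z^3,\qquad Q=y^5+5y^2z^3 .
$$
The forms $P$ and $Q$ are the polynomial parts of $u^{5/2}$ and $v^{5/3}$.
We have $P\equiv6xz^4\pmod u$ and $Q\equiv2y^2z^3\pmod v$, so neither pair has a common factor and $f$ is an endomorphism.
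A direct calculation gives
$$
P_xu_z-P_zu_x=240\,z^5\qquad\text{and}\qquad Q_yv_z-Q_zv_y=90\,yz^5 .
$$
By \eqref{eq_jac}, the Jacobian determinant of $(P,Q,uv)$ equals
$$
150\,y\,z^5\,\Big(8\,(y^3+2z^3)(y^3+3z^3)+3\,(x^2+4z^2)(x^4+6x^2z^2+6z^4)\Big).
$$
It vanishes to order exactly $5$ along the line $W=\{z=0\}$, and so $e_f(W)=6$.

The same value can be read off from the image of $W$, which is the quintic curve $Y_2^5=Y_0^2Y_1^3$.
Modulo $z^7$, we have $u^5\equiv P^2+40x^4z^6$ and $v^5\equiv Q^3+15y^9z^6$.
Hence the equation of the quintic pulls back to
$$
(uv)^5-P^2Q^3\;\equiv\;5\,x^4y^9\,(3x^6+8y^6)\,z^6\pmod{z^7}.
$$
\end{example}

\begin{example}
Substituting $(x^k,y^k,z^k)$ for $(x,y,z)$ in \eqref{eq_quintic} gives an endomorphism defined over $\mathbb{Q}$, with $d=5k$ and with ramification index $6k$ along $z=0$.
The image of this line is the same quintic for every $k$.
So the difference $e_f(W)-d$ is unbounded even when $W$ and $f(W)$ are both fixed.
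\end{example}

\begin{example}\label{ex_unstable}
Let $f$ be one of the endomorphisms of $\PP^2$ constructed in Theorem~\ref{thm_counter}.
Its ramification divisor $R_f$ has degree $3d-3$ and contains the line $z=0$ with multiplicity $d+m-2>d-1$.
Give $(x,y,z)$ the weights $(-1,-1,2)$.
A monomial of degree $3d-3$ in which $z$ has exponent $i$ has weight $3i-(3d-3)$, so every monomial of the Jacobian has positive weight.
Thus $R_f$ is unstable for the action of $\mathrm{SL}_3$.

In addition, the divisor $\frac1{d-1}R_f$ has a coefficient greater than $1$, so the pair $\big(\PP^2,\frac1{d-1}R_f\big)$ is not log canonical.
This pair is the natural first candidate for the log Calabi--Yau structure considered by Broustet and Gongyo \cite{BG}.
The example says nothing about the corresponding pairs for the iterates of $f$.
\end{example}

\begin{example}
For curves in $\PP^3$, we have $g_1=4d-4$ and $g_2=7d-8$.
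Let $E(d)$ be the largest generic local degree along a curve among the endomorphisms of $\PP^3$ given by forms of degree $d$.
For every odd $d\ge5$, Theorems~\ref{thm_counter} and~\ref{thm_upper} give
$$
d^2\;<\;\tfrac32\,d\,(d-1)\;\le\;E(d)\;\le\;28\,(d-1)^2+1 .
$$
\end{example}

\end{document}
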